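\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{{\mathcal S}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Fr}{\mathrm{Fr}}

\title[A barrier of optimal order]{A barrier of optimal order in the Benjamin and Lighthill conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The flow force of a steady irrotational water wave with Bernoulli constant $r$ is known to lie between $\frac12r^2$ and the flow force of the subcritical stream. This interval has length of order $r^{-1}$. We replace it by an explicit interval of length $(\frac1{40}+o(1))r^{-4}$ and show that the order $r^{-4}$ is optimal. The new bound holds for every $r$ and requires no periodicity, symmetry or restriction on the slope. The same method gives $\Fr<\sqrt7/2<1.323$ for the Froude number of solitary waves, improving the bound $1.3451$ of Lokharu and Weber.
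\end{abstract}

\maketitle

\section{Introduction}

We study two-dimensional steady gravity waves on an irrotational flow of finite depth. Once gravity and the mass flux are normalized, two invariants are attached to such a wave: the Bernoulli constant $r$ and the flow force $\FF$. Benjamin and Lighthill \cite{BL} conjectured that
\begin{equation}\label{BL}
\FF_-(r)\le \FF\le \FF_+(r),
\end{equation}
where $\FF_-(r)$ and $\FF_+(r)$ belong to the supercritical and the subcritical stream with the same $r$. For Stokes waves the two inequalities are due to Keady and Norbury \cite{KN} and to Benjamin \cite{Ben}. Lokharu \cite{LokSharp} proved them for arbitrary waves.

Waves do not fill the whole region \eqref{BL}. A third boundary, formed by very steep waves, was predicted in \cite{BL} and computed for Stokes waves by Cokelet \cite{Cok}. A rigorous barrier for arbitrary waves,
\begin{equation}\label{old}
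\FF>\tfrac12r^2,
\end{equation}
was found by Lokharu \cite{Lok,LokAmp}. For large $r$ it lies at a distance of about $1/(2r)$ from $\FF_+(r)$. If the wave is symmetric about its highest crest, the Cauchy--Schwarz inequality below that crest gives
\begin{equation}\label{CS}
\FF>\tfrac12r^2+\tfrac1{2r},
\end{equation}
which leaves a gap of about $\frac18r^{-4}$; see \cite[Section 2]{LW} and \cite{KP}, where the argument is given for solitary waves. For these waves \eqref{CS} amounts to Starr's bound $\Fr<\sqrt2$ on the Froude number \cite{Starr}. Lokharu and Weber \cite{LW} refined it to $\Fr<1.3451$, using the monotonicity of the profile and Amick's bound on its slope. The numerical maximum of $\Fr$ is about $1.294$ \cite{LHFe}.

In this paper we prove that $\FF_+(r)-\FF\le(\frac1{40}+o(1))r^{-4}$ for all steady waves, with an explicit bound that is stronger than \eqref{old} and \eqref{CS} for every $r$. The exponent $4$ cannot be increased. We also prove that $\Fr<\sqrt7/2$ for solitary waves.

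The main step is a pointwise bound for the speed in terms of the height, the stream function and the flow force function of Basu \cite{Basu}. Along curves where the velocity is horizontal, it becomes a differential inequality that can be integrated explicitly. These curves replace the vertical below a symmetric crest. Our harmonic functions are variants of the flow force flux function of Kozlov, Lokharu and Wheeler \cite{KLW}, and we use limits of translates as in \cite{LokSharp}. The speed bound is in the spirit of the $P$-function method \cite{Sperb}, and the function $U$ below resembles the hodograph potential of Brezis and Stampacchia \cite{BS}.

\section{Statement of the problem}

With gravity equal to one, the stream function $\psi$ and the profile $\eta$ solve
\begin{subequations}\label{sys}
\begin{alignat}{2}
\Delta\psi&=0&\qquad&\text{in } D_\eta=\{0<y<\eta(x)\},\\
\tfrac12|\nabla\psi|^2+y&=r&&\text{on }y=\eta,\\
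\psi&=m&&\text{on }y=\eta,\\
\psi&=0&&\text{on }y=0.
\end{alignat}
\end{subequations}
As in \cite{Lok}, a solution is a pair $(\psi,\eta)\in C^{2,\gamma}(\overline{D_\eta})\times C^{2,\gamma}(\R)$, both norms being finite. The flow force function is
\[
F(x,y)=\int_0^y\left(\tfrac12(\psi_y^2-\psi_x^2)-y'+r\right)dy',
\]
and the flow force $\FF=F(x,\eta(x))$ does not depend on $x$.

In this section $m=1$. Non-laminar solutions then have $r>\frac32$ \cite{KKL}. The equation $d+\frac12d^{-2}=r$ has two positive roots $d_-<1<d_+$, and $\FF_\pm(r)=\frac12d_\pm^2+d_\pm^{-1}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Every non-laminar solution of \eqref{sys} satisfies
\[
\FF>\FF_+(r)-\frac{\kappa(r)}{d_+^4},\qquad
\kappa(r)=\min\left\{\frac1{26},\ \frac1{40}+\frac1{20d_+^3}\right\}.
\]
\end{theorem}

To compare this with the earlier bounds, we note the identity
\[
\FF_+(r)=\frac{r^2}2+\frac1{2r}+\frac1{4rd_+^3}-\frac1{8d_+^4}.
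\]
Since $r\le\frac32d_+$, the last two terms add up to at least $\frac1{24}d_+^{-4}$. Hence the theorem improves both \eqref{old} and \eqref{CS} for every $r$. As $r\to\infty$ it reads
\[
\FF>\frac{r^2}2+\frac1{2r}+\frac1{10r^4}+O(r^{-7}),
\qquad\text{while}\qquad
\FF_+(r)=\frac{r^2}2+\frac1{2r}+\frac1{8r^4}+O(r^{-7}).
\]

All solitary waves lie on the boundary $\FF=\FF_-(r)$ \cite{KLW}. There a second maximum principle is available.

\begin{theorem}\label{thm:sol}
If a non-laminar solution has $\FF=\FF_-(r)$, then its Froude number $\Fr=d_-^{-3/2}$ satisfies $\Fr<\sqrt7/2$.
\end{theorem}

Finally, the order of the bound in Theorem \ref{thm:main} is optimal.

\begin{proposition}\label{prop:sharp}
There is $\kappa_0>0$ such that for every sufficiently large $r$ some periodic solution has $\FF\le\FF_+(r)-\kappa_0d_+^{-4}$.
\end{proposition}

We do not determine the third boundary exactly, and our constants are not claimed to be optimal. Numerical data, which play no role in the proofs, indicate how much room is left. The quantity $d_+^4(\FF_+-\FF)$ is about $0.023$ for the fastest solitary wave. Its deep water limit for the highest wave, evaluated from \cite{LHFo}, is about $0.019$, to be compared with $\frac1{40}=0.025$.

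\section{Proof of Theorem \ref{thm:main}}

Multiplying velocities by $\ell$ and lengths by $\ell^2$ preserves \eqref{sys} and changes $(m,r,\FF)$ into $(\ell^3m,\ell^2r,\ell^4\FF)$. We shall use two such scalings, so from now on $m>0$ is arbitrary. The depths $d_\pm$ solve $d+\frac12m^2d^{-2}=r$, and the two streams have speeds $c_\pm=m/d_\pm$, with $c_+<c_-$. We put
\[
u=\psi_y,\quad v=-\psi_x,\quad W=u-iv,\quad q=|W|,\quad p=r-y-\tfrac12q^2 .
\]
The function $W$ is holomorphic in $z=x+iy$ and extends across the bottom by reflection.

\subsection{Limits of translates}

Fix a non-laminar solution. Let $\HH$ consist of its horizontal translates and their local $C^2$ limits. All members of $\HH$ solve \eqref{sys} with the same $m$, $r$ and $\FF$. By a \emph{point} we mean a member of $\HH$ together with a point of its closed fluid domain. By the Arzel\`a--Ascoli theorem, every sequence of points has a subsequence that converges after translation. Thus any continuous function of $(y,\psi,\nabla\psi,F)$ attains its extrema over the set of all points, and the strong maximum principle and the Hopf lemma can be used as in a bounded domain. All extrema below are understood in this sense.

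The Hopf lemma gives $u>0$ on the surface and on the bottom, so $\min u>0$. Let $\check\eta$ be the least height of the surface. Then $\psi\le my/\check\eta$, with equality at a lowest trough, where consequently $q\ge m/\check\eta$. This gives $r\ge\check\eta+\frac12m^2\check\eta^{-2}$, and so $\check\eta\ge d_-$. The maximum of $|W|$ is attained on the surface, and the pressure $p$ is superharmonic and vanishes there. We conclude that
\begin{equation}\label{basic}
q\le c_-\quad\text{and}\quad p\ge0\quad\text{everywhere.}
\end{equation}

\subsection{The flow force function in velocity variables}

Consider the harmonic functions
\[
s=r-y,\qquad G=m-\psi,\qquad H=2(F-\FF)+(r-y)^2 .
\]
Write $\partial=\partial_x-i\partial_y$. Since $F_x=\psi_x\psi_y$, we have
\begin{equation}\label{grad}
\partial s=i,\qquad\partial G=iW,\qquad\partial H=-iW^2 .
\end{equation}
The triple $(s,G,H)$ equals $(\frac12q^2,0,\frac14q^4)$ on the surface and $(r,m,r^2-2\FF)$ on the bottom. We define
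\[
U=H+2uG-q^2s+\tfrac14q^4,\qquad\chi=2(G-up).
\]
From $W^2-2uW+q^2=0$ and \eqref{grad} we get $dH+2u\,dG-q^2ds=0$. Also $dG=u\,ds$ wherever $v=0$. Therefore
\begin{equation}\label{dU}
dU=\chi\,du-2vp\,dv,\qquad\text{and}\qquad d\chi=2(u^2-p)\,du\quad\text{where }v=0 .
\end{equation}
On the bottom $U=Q(u)$ and $\chi=Q'(u)$, where
\[
Q(u)=r^2-2\FF+2mu-ru^2+\tfrac14u^4 .
\]
Up to sign, this polynomial also appears in \cite{LokSharp}. We have $Q'>0$ on $[0,c_+)$, $Q'<0$ on $(c_+,c_-)$ and $Q(c_\pm)=2(\FF_\pm-\FF)$. If the scaling makes $c_+$ or $c_-$ equal to $1$, then $r=m+\frac12$ and
\begin{equation}\label{Q}
Q(u)=Q(1)-(1-u)^2\left(m-\tfrac14(1+u)^2\right).
\end{equation}

Call a point \emph{terminal} if it lies on the surface or belongs to a laminar member of $\HH$. At terminal points $U=\chi=0$. Near any other point, $W-W_0$ is a power of a conformal coordinate, where $W_0$ is the value of $W$ at the point. So a short horizontal or vertical segment starting at $W_0$ is the image of an arc starting at the point. If this arc starts on the bottom and runs below it, we reflect it, which changes only the sign of $v$.

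\begin{lemma}\label{lem:U}
We have $U\ge0$ everywhere.
\end{lemma}

\begin{proof}
Among the points where $U$ is least, choose one where $|v|$ is greatest. If it were not terminal, we could follow an arc on which $u$ is constant and $|v|$ increases. By \eqref{basic} and \eqref{dU}, $U$ would not increase along it, contrary to the choice of the point.
\end{proof}

Our solution is not laminar, so $W$ is not constant on the bottom. We fix a bottom point with speed $u_0<c_-$.

\begin{lemma}\label{lem:phi}
There are $0<\alpha\le u_0\le\beta\le c_-$ and $\phi\in C^{1,1}([\alpha,\beta])$ such that
\begin{itemize}
\item[(a)] $\phi(u_0)=Q(u_0)$ and $\phi'(u_0)=Q'(u_0)$;
\item[(b)] for almost every $u\in[\alpha,\beta]$ there is a point with $W=u$ at which
\[
U=\phi(u),\qquad\chi=\phi'(u),\qquad2u^2-2p=\phi''(u);
\]
\item[(c)] $\phi=\phi'=0$ at $\alpha$ and at $\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
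Consider all $C^{1,1}$ functions that satisfy (a) and (b) on a nondegenerate closed interval containing $u_0$, ordered by extension. By \eqref{dU}, one such function is obtained by restricting $U$ to an arc from the chosen point on which $W$ is real. The intervals and the second derivatives are uniformly bounded, so every chain has an upper bound. Let $\phi$ be a maximal element. By compactness, for each endpoint $u$ of its interval there is a point with $W=u$, $U=\phi(u)$ and $\chi=\phi'(u)$. This point is terminal, since otherwise a further arc would extend $\phi$. This proves (c).
\end{proof}

In (b) we have $\phi''=Q''+2y$. Thus $\phi-Q$ is convex and, by (a), nonnegative. Now (c) gives $Q(\alpha)\le0$, $Q(\beta)\le0$ and $Q'(\alpha)\ge0\ge Q'(\beta)$. It follows that $\alpha\le c_+\le\beta$. We extend $\phi$ by zero to $[0,\alpha]$. Since $Q$ increases there,
\begin{equation}\label{Qphi}
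Q\le\phi\quad\text{on }[0,c_+].
\end{equation}
Moreover, Lemma \ref{lem:U} gives $Q(c_-)\le Q(\beta)\le0\le Q(u_0)\le Q(c_+)$. So $Q$ has exactly one root $b$ in $[c_+,c_-]$. By the same lemma and \eqref{basic},
\begin{equation}\label{ub}
u\le b\quad\text{on the bottom.}
\end{equation}

\subsection{A bound for the speed}

For a constant $c\ge c_+$ we put
\[
\xi=s-\frac Gc,\qquad\zeta=G+\frac Hc,\qquad T=\xi-\tfrac12q^2=p-\frac Gc ,
\]
and
\[
E=2q\xi-\zeta-q^3+\frac{q^4}{4c}.
\]
Both $T$ and $E$ vanish on the surface, and \eqref{grad} gives
\begin{equation}\label{xi}
\partial\xi=i(1-W/c),\qquad\partial\zeta=W\partial\xi .
\end{equation}
Substituting the definitions of $U$ and $\chi$, we find
\begin{equation}\label{Ereal}
cE=u(c-u)p-\tfrac12c\chi-U\qquad\text{where }v=0 .
\end{equation}
On the bottom $\xi$ and $\zeta$ take constant values $\xi_0$ and $\zeta_0$, and $E=B(u)$ with
\begin{equation}\label{B}
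B(u)=2u\xi_0-\zeta_0-u^3+\frac{u^4}{4c}
=u\Big(1-\frac uc\Big)\Big(r-\frac{u^2}2\Big)-\frac{Q'(u)}2-\frac{Q(u)}c .
\end{equation}
We call $c\ge c_+$ \emph{admissible} if
\begin{equation}\label{adm}
r-\tfrac12b^2\ge m/c\qquad\text{and}\qquad B\ge0\ \text{ on }[c,b].
\end{equation}
The second condition is void when $c>b$. Every $c\ge c_-$ is admissible. Indeed, $r-\frac12b^2\ge m/c_-$, and $[c,b]$ is empty unless $c=b=c_-$, in which case $B(c)=0$.

\begin{proposition}\label{prop:E}
If $c$ is admissible, then $E\ge0$ everywhere.
\end{proposition}

\begin{proof}
The function $T$ is superharmonic and is nonnegative on the bottom by \eqref{ub} and \eqref{adm}. Hence $T\ge0$.

Next we show that $q\le2c$. The maximum $\bar q$ of $q$ is attained at a lowest trough, where $W=\bar q$. Suppose that $\bar q>2c$, and put $w=\bar q^2/(2c)>\bar q$. The harmonic function $J=w\xi-\zeta$ equals $q^2(\bar q^2-q^2)/(4c)\ge0$ on the surface, and
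\[
J_y=-(w-u)(1-u/c)\qquad\text{where }v=0 .
\]
At the trough $J=0$ and $J_y>0$. So $J$ has a negative minimum, which is attained on the bottom. The Hopf lemma gives $J_y>0$ there, that is, $u>c$. Then $b>c$, and hence $B(c)\ge0$. Since $\xi_0>0$, the bottom value of $J$ is at least $2c\xi_0-\zeta_0=B(c)+\frac34c^3>0$, a contradiction.

Now we regard $E$ as a function of the three harmonic functions $\tau=\log q$, $\xi$ and $\zeta$. Its partial derivatives in $\tau$ are
\[
E_\tau=2qT-q^3(2-q/c),\qquad E_{\tau\tau}=2qT-4q^3(2-q/c).
\]
By \eqref{xi},
\[
\partial E=E_\tau\partial\tau+(2q-W)\partial\xi,\qquad
\Delta E=E_{\tau\tau}|\nabla\tau|^2+4q\operatorname{Re}\big(\partial\xi\,\overline{\partial\tau}\big).
\]
We eliminate $\partial\xi$ and put $\mu=\operatorname{Re}\frac q{2q-W}$, so that $\frac13\le\mu\le1$. This gives
\begin{align*}
\Delta E-4\operatorname{Re}\frac{q\,\overline{\partial\tau}\,\partial E}{2q-W}
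&=(E_{\tau\tau}-4\mu E_\tau)|\nabla\tau|^2\\
&=-\Big(2(4\mu-1)qT+4(1-\mu)q^3(2-q/c)\Big)|\nabla\tau|^2\le0 .
\end{align*}
Thus a negative minimum of $E$ can be attained only on the bottom. By \eqref{ub} and \eqref{adm}, we have $u<c$ at such a point. But $\tau_y=0$ on the bottom, so $E_y=-u(1-u/c)<0$ there. This is impossible at a minimum.
\end{proof}

\subsection{Bounds for the flow force constant}

For $0\le x\le1$ let
\[
a(x)=\frac18-\frac95\sum_{n\ge1}\frac{x^n}{(n+2)(n+3)(n+4)} .
\]
This function is decreasing and concave. The sums for $a(1)$ and $a'(1)$ telescope, giving $a(1)=\frac1{20}$ and $a'(1)=-\frac3{10}$. Hence
\begin{equation}\label{a}
a(x)\le\frac1{20}+\frac3{10}(1-x),\qquad
a(x)\le\frac18-\frac{3x}{100}-\frac{3x^2}{200}-\frac{3x^3}{350}-\frac{3x^4}{560}.
\end{equation}

\begin{proposition}\label{prop:Q}
If $c$ is admissible, then $Q(u)\le u^4a(u/c)$ for $0\le u\le c_+$.
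\end{proposition}

\begin{proof}
Put $K=\phi+\frac12(c-u)\phi'$. At the points given by Lemma \ref{lem:phi}(b), identity \eqref{Ereal} becomes
\[
cE=u^3(c-u)-(uK)' .
\]
On $[0,\alpha]$ we have $K=0$. So Proposition \ref{prop:E} and an integration give
\begin{equation}\label{K}
K(u)\le\tfrac14cu^3-\tfrac15u^4\qquad\text{for }0\le u\le\min\{c,\beta\}.
\end{equation}
Comparing coefficients shows that $\bar\phi(u)=u^4a(u/c)$ solves $\bar\phi+\frac12(c-u)\bar\phi'=\frac14cu^3-\frac15u^4$. Therefore \eqref{K} says that $(\phi-\bar\phi)/(c-u)^2$ is nonincreasing. This quotient vanishes at $u=0$, so $\phi\le\bar\phi$ on $[0,c_+]$. It remains to use \eqref{Qphi}.
\end{proof}

For the rest of this section we scale so that $c_+=1$, and we put $\sigma=Q(1)$. In terms of the quantities in Theorem \ref{thm:main}, we then have $m=d_+^3>1$ and $\sigma=2d_+^4(\FF_+-\FF)$. We must prove that
\begin{equation}\label{goal}
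\sigma<\frac1{13}\qquad\text{and}\qquad\sigma<\frac1{20}+\frac1{10m}.
\end{equation}
We may assume that $\sigma>0$, so that $b=1+t$ with $t>0$. Proposition \ref{prop:Q} with $c=c_-$ already gives $\sigma<\frac18$. By \eqref{Q}, the relations $Q(b)=0$ and $Q'(b)\le0$ read
\begin{equation}\label{t}
\sigma=t^2\left(m-(1+\tfrac12t)^2\right),\qquad m\ge\tfrac12b(b+1).
\end{equation}
In particular $\sigma\ge\frac14t^3(2+t)$, and so $t<0.6$. Put
\[
\nu=t+\tfrac12t^2,\qquad P=r-\tfrac12b^2=m-\nu=\sigma t^{-2}+1-\tfrac14t^2 .
\]
Note that $P\ge1$ by \eqref{t}.

\begin{lemma}\label{lem:c}
There is an admissible $c\le b$ for which $\epsilon=1-1/c$ equals $b^{-2}(t^2+\nu/P)$.
\end{lemma}

\begin{proof}
Let $\omega=bP/m$. Then
\[
m(\omega-1)=-\tfrac12Q'(b)=t\left(m-\tfrac12b(b+1)\right).
\]
Hence $0\le\omega-1\le t$ and, by \eqref{t}, $m(\omega-1)^2\le\sigma<\frac18$. Define $c$ by $b/c=2-1/\omega$. This gives the stated value of $\epsilon$, and $1<c\le b<1.262\,c$.

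The first condition in \eqref{adm} is the inequality $\omega\ge2-1/\omega$. For the second, \eqref{B} gives $B(b)=0$, so it suffices to show that $B'\le0$ on $[c,b]$. The derivative $B'$ decreases on $[0,2c]$, and $B'(c)=2(\xi_0-c^2)$. Finally,
\[
\xi_0=\frac{b^2}2+\frac{m(\omega-1)^2}{b\omega}<0.8\,c^2+\frac18<c^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
We use the constant $c$ from Lemma \ref{lem:c}. Proposition \ref{prop:Q} at $u=1$ and \eqref{a} give
\begin{equation}\label{lin}
\sigma\le\tfrac1{20}+\tfrac3{10}\epsilon .
\end{equation}

Suppose that $\sigma\ge\frac1{13}$. If $t\le0.4$, then
\[
\frac{\nu}{t^2P}\le\frac{t+t^2/2}{1/13+0.96\,t^2}\le2.2,
\qquad\text{so that}\qquad\epsilon\le\frac{3.2\,t^2}{(1+t)^2}.
\]
For $t\le0.2$ this and \eqref{lin} give $\sigma\le\frac{23}{300}<\frac1{13}$. Hence $0.2<t<0.6$. We express $m$ through $\sigma$ and $t$ by \eqref{t}. For $1-t\le u\le1$ the right-hand side of \eqref{Q} is then nondecreasing in $\sigma$, and therefore
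\begin{equation}\label{low}
Q(u)\ge\frac1{13}-(1-u)^2\Big(M(t)-\frac{(1+u)^2}4\Big),\qquad
M(t)=\frac1{13t^2}+\Big(1+\frac t2\Big)^2 .
\end{equation}
We distinguish three cases.
\[
\begin{array}{c|c|c|c|c|c}
t&u&M(t)\le&u/c\ge&Q(u)>&u^4a(u/c)<\\ \hline
{[0.2,0.3]}&0.93&3.134&0.77&0.0661&0.0653\\
{[0.3,0.4]}&0.90&2.178&0.66&0.0641&0.0625\\
{[0.4,0.6]}&0.88&1.921&0.55&0.0619&0.0612
\end{array}
\]
The convex function $M$ is estimated at the ends of each interval. The bound for $u/c$ comes from the estimate of $\epsilon$ in the first two rows and from $c\le b$ in the third. The last two columns follow from \eqref{low} and the second inequality in \eqref{a}. Each row contradicts Proposition \ref{prop:Q}, so $\sigma<\frac1{13}$.

For $m\le3$ this also proves the second inequality in \eqref{goal}. Let $m>3$. The function $t^2(3-(1+\frac12t)^2)$ increases on $[0,0.6]$ and exceeds $\frac1{13}$ at $t=0.21$. So \eqref{t} gives $t<0.21$ and $\nu<0.233$. Using $mt^2=\sigma+\nu^2$, $P\ge1$ and $b^2=1+2\nu$, we obtain
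\[
m\epsilon=\frac{\sigma+\nu+\nu^2+\nu^2/P}{1+2\nu}\le\sigma+\nu<\frac13 .
\]
Together with \eqref{lin}, this completes the proof of \eqref{goal} and of Theorem \ref{thm:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:sol}}

We now scale so that $c_-=1$ and take $c=1$. Then $m=\Fr^{-2}$ and $Q(1)=0$, and we must show that $m>\frac47$. The harmonic functions
\begin{equation}\label{YPsi}
Y=\tfrac12-\xi=y-\psi,\qquad\Psi=\zeta-\xi+\tfrac14
\end{equation}
satisfy $\partial\Psi=(1-W)\partial Y$. On the surface $Y=\frac12(1-q^2)$ and $\Psi=Y^2$. On the bottom $Y=0$ and $\Psi=Q(1)=0$. By \eqref{basic}, $Y\ge0$ everywhere.

\subsection{A second maximum principle}

Let $f(Y)=\frac14\tanh4Y$.

\begin{lemma}\label{lem:N}
The function $N=(\frac45-u)f(Y)+\frac15Y-\Psi$ is nonnegative.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{top}
(\tfrac45-q)f(Y)\ge Y(Y-\tfrac15)\qquad\text{if }0\le q\le1\text{ and }Y=\tfrac12(1-q^2).
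\end{equation}
For $q\ge\frac45$ this follows from $f(Y)\le Y\le1-q$. For $q<\frac45$ we may assume that $Y>\frac15$. By its partial fraction expansion, $x\coth x$ is concave as a function of $x^2$. At $x=1.6$ its value is below $1.736$, and its derivative with respect to $x^2$ lies in $(0.25,0.251)$. Hence $x\coth x\le1.1+\frac14x^2$ for $0<x\le2$. With $x=4Y$, it remains to show that
\[
\tfrac45-q-(1.1+4Y^2)(Y-\tfrac15)=0.002768+0.01792\,h+h^2R(h)
\]
is positive, where $h=q-0.4$ and $R(h)=0.594-1.44h-0.1h^2+1.2h^3+0.5h^4$. For $|h|\le0.4$ the polynomial $R$ decreases, so $R(h)\ge R(0.4)>0.09$. Since $0.01792^2<4\cdot0.09\cdot0.002768$, we obtain \eqref{top}.

As $u\le q$, it follows that $N\ge0$ on the surface. On the bottom $N=0$. Using $f'=1-16f^2$ and $f''=-32ff'$, we compute
\begin{align*}
\nabla N\cdot\nabla Y&=-f\,\nabla u\cdot\nabla Y-16(\tfrac45-u)f^2|\nabla Y|^2,\\
\Delta N&=-2f'\,\nabla u\cdot\nabla Y-32(\tfrac45-u)ff'|\nabla Y|^2 .
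\end{align*}
Thus $f\Delta N=2f'\,\nabla Y\cdot\nabla N$. For each member of $\HH$, either $Y>0$ in the interior, or $Y$ and $N$ vanish identically. The strong maximum principle therefore excludes a negative minimum of $N$.
\end{proof}

\subsection{Bound for the Froude number}

With $K$ as in \eqref{K}, put $L(u)=\frac14(1-u)^3(1+u)-K(u)$ for $0\le u\le u_0$. By \eqref{Q}, the derivative of $(\phi-Q)/(1-u)^2$ is $-2L/(1-u)^3$. Lemma \ref{lem:phi}(a) then gives
\begin{equation}\label{m}
L(u_0)=0,\qquad m=\frac14+\int_0^{u_0}\frac{2L}{(1-u)^3}\,du .
\end{equation}
We bound $L$ from below in two ways. First, \eqref{K} gives
\[
L\ge L_1:=\tfrac14-\tfrac12u+\tfrac14u^3-\tfrac1{20}u^4 .
\]
The function $L_1$ decreases on $[0,0.4]$ to $L_1(0.4)=0.06472$, so $u_0>0.4$.

Second, let $g(Y)=Y-f(Y)$, a strictly increasing function. We claim that, almost everywhere on $[0,u_0]$,
\begin{equation}\label{L}
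L'\le0,\qquad\text{and}\qquad L\ge(\tfrac45-u)\,g(-L')\quad\text{if }u<\tfrac45 .
\end{equation}
At the points given by Lemma \ref{lem:phi}(b) we have $K=\zeta-uT-\frac14u^4$ and $K'=u^2-u^3-T$. Equivalently, $L=(1-u)Y-\Psi$ and $L'=-Y$. So \eqref{L} follows there from $Y\ge0$ and $N\ge0$. For $u<\alpha$ we have $K=0$. With $Y=\frac12(1-u^2)$ this gives $L=(1-u)Y-Y^2$ and $0\le-L'\le Y$, and \eqref{L} follows from \eqref{top}.

Let $A=0.1606$, and define $L_2(u)$ for $0.4\le u\le\frac45-A$ parametrically by
\[
u=\tfrac45-A\cosh4\lambda,\qquad L_2=A\left(\lambda\cosh4\lambda-\tfrac14\sinh4\lambda\right),\qquad0\le\lambda\le\lambda_1 .
\]
Here $\lambda_1=\frac14\operatorname{arcosh}(0.4/A)=0.39067\ldots$ corresponds to $u=0.4$. We have $L_2'=-\lambda$, $L_2=(\frac45-u)g(-L_2')$ and $L_2(0.4)<0.0647<L(0.4)$. By \eqref{L}, $(L-L_2)'>0$ almost everywhere on the set where $L<L_2$. Hence $L\ge L_2$ on their common interval. Since $L(u_0)=0$, this also gives $u_0\ge\frac45-A$. On the rest of $[0,u_0]$ we use $L\ge0$, which follows from \eqref{m} and \eqref{L}.

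It remains to evaluate two integrals. The first is
\[
\int_0^{0.4}\frac{2L_1}{(1-u)^3}\,du=\frac9{10}\log\frac53-\frac{256}{1125}>0.2321 .
\]
For the second, two integrations by parts give
\[
\int_{0.4}^{4/5-A}\frac{2L_2}{(1-u)^3}\,du=I-\frac{L_2(0.4)}{0.36}-\frac{\lambda_1}{0.6}>0.0896,
\]
because
\[
I=\int_0^{\lambda_1}\frac{d\lambda}{0.2+A\cosh4\lambda}
=\frac1{2\sqrt{0.04-A^2}}\operatorname{artanh}\left(\sqrt{\frac{0.2-A}{0.2+A}}\,\tanh2\lambda_1\right)>0.9205 .
\]
Now \eqref{m} yields $m>0.5717>\frac47$. \qed

\section{Proof of Proposition \ref{prop:sharp}}

We carry out the classical construction of small Stokes waves uniformly in the depth. Scale so that $c_+=1$. Then $r=m+\frac12$, and we need waves for which $\sigma=Q(1)$ stays away from zero as $m\to\infty$.

We look for $z$ as a holomorphic function of $\varphi+i\psi$ in the strip $0<\psi<m$. We require that $y=0$ on $\psi=0$ and $y=m+Y(k\varphi)$ on $\psi=m$, where $Y(\theta)$ is even and $2\pi$-periodic. The Bernoulli condition becomes
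\begin{equation}\label{bif}
(1-2Y)\left((1+\mathcal CY)^2+k^2Y'^2\right)-1=0,
\end{equation}
where $\mathcal C1=1/m$ and $\mathcal C\cos n\theta=nk\coth(nkm)\cos n\theta$ for $n\ge1$. As operators from $C^{2,\gamma}$ to $C^{1,\gamma}$, both $\mathcal C$ and $\partial_k\mathcal C$ depend continuously on $(k,1/m)$ up to $1/m=0$.

Substitute $Y=\varepsilon(\cos\theta+Z)$, with $Z$ orthogonal to $\cos\theta$, and divide \eqref{bif} by $\varepsilon$. For $\varepsilon=1/m=0$ the resulting equation has the solution $(Z,k)=(0,1)$. Its linearization there,
\[
(\dot Z,\dot k)\mapsto2(\mathcal C-1)\dot Z+2\dot k\cos\theta,
\]
is invertible. By the implicit function theorem, we can fix a small $\varepsilon>0$ and solve \eqref{bif} for all large $m$, with $Z$ and $k-1$ uniformly small. The derivative of $z$ is then uniformly close to $1$, so we obtain periodic solutions of \eqref{sys}.

Let $\langle\cdot\rangle$ denote the mean in $\varphi$. The harmonic function $\Psi$ in \eqref{YPsi}, taken with $c=1$, equals $Y^2$ on the surface. On the bottom $\Psi=\sigma$ and $\Psi_\psi=(1-u)^2/u$. Since $1/u=y_\psi=1+O(1/m)$ there, and $\langle\Psi\rangle$ is affine in $\psi$, we find
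\[
\sigma=\langle Y^2\rangle-m\Big\langle\frac{(1-u)^2}u\Big\rangle\Big|_{\psi=0}\ge\frac{\varepsilon^2}2-O(1/m).
\]
This proves the proposition with $\kappa_0=\varepsilon^2/8$. \qed

\end{document}
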